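\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\stat}{\mathfrak{s}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\wexc}{\mathrm{wexc}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}
\title[Statistics of random products: a short proof]{A short proof of
Hultman's formulae for statistics of random products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hultman expressed the expected value of a statistic on a product of random
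permutations, drawn from a union of conjugacy classes, through the character
expansion of its class means. He also found that expansion for several
classical statistics. We give a short proof of these results. For the descent
number, major index and inversion number, the case analysis is replaced by a
single identity which comes from conjugating by an adjacent transposition. It
shows that the probability of an inversion at $i<j$ is an affine function of
$j-i$. The relation $6\,\av{\inv}=n(\av{\des}+2\,\av{\exc})$ between class
means then follows without the slope being computed.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Sn$ be the group of permutations of $[n]=\{1,\ldots,n\}$, where
$n\ge 2$. A statistic $\stat:\Sn\to\R$ will be averaged in two ways.

\begin{definition}
The {\em mean statistic} $\av{\stat}$ sends $\pi$ to the average of $\stat$
over the conjugacy class of $\pi$. For a nonempty $\Gamma\subseteq\Sn$ and an
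integer $t\ge0$, we write $\E_\Gamma(\stat,t)$ for the expectation of
$\stat(\gamma_1\cdots\gamma_t)$, where the $\gamma_i$ are independent and
uniform on $\Gamma$.
\end{definition}

For $\Gamma$ the set of transpositions, the expected number of cycles was
found by Eriksen and Hultman \cite{EH} and the expected number of inversions
by Sj\"ostrand \cite{sjostrand}. Hultman \cite{hultman} then treated all unions
of conjugacy classes. His main result has two halves. The first, Theorem
\ref{th:recipe} below, gives $\E_\Gamma(\stat,t)$ in terms of the expansion of
$\av{\stat}$ in irreducible characters. The second supplies this expansion for
the classical statistics. Most of the work lies in the expansions for
descents, major index and inversions, which form Theorem \ref{th:inv}.

Several routes to that theorem are known. Hultman splits a conjugacy class
into seven sets for each pair of positions and counts six of them. Campion
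Loth et al.\ \cite{CL} use five sets. Hamaker and Rhoades \cite{HR} obtain
such expansions from their path Murnaghan--Nakayama formula, and Gaetz and
Ryba \cite{GR} use partition algebras to explain why few characters occur. The
shortest route we know of is implicit in the work of Tsilevich and Vershik
\cite{TV}. It writes the three statistics as matrix coefficients of the
representation on skew-symmetric matrices, projects onto the two irreducible
constituents, and applies the orthogonality relations for matrix coefficients.

Our proof needs no such splitting of the class and no projections. It rests on
the fact that the transposition $(j\;\,j+1)$ changes the relative order of just
one pair of numbers. This gives the probability of a descent. It also shows
that the probability of an inversion at $i<j$ changes by a constant when $j$
moves one step. The constant can be eliminated, because the number of
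inversions involving position $1$ is simply $\pi(1)-1$. The only probabilities
we evaluate are those of sending one point to another, of fixing two points,
and of swapping two points. Characters are used only to restate the answer.

For descents, conjugation by $(j\;\,j+1)$ is not new. It is a special case of
the involution in \cite{hultman} and appears in \cite[Section 3]{CL}; the mean
descent number itself is due to Fulman \cite{fulman}. Sj\"ostrand
\cite[Section 5]{sjostrand} used a cyclic relabelling to show that, for random
transpositions, the inversion probability depends only on $j-i$. What we
believe to be new is the use of $(j\;\,j+1)$ for nonadjacent positions,
together with the elimination of the slope.

The paper is arranged as follows. Section \ref{se:char} lists the textbook
facts we use. Sections \ref{se:recipe} and \ref{se:cycle} prove the general
formula and the expansion for $k$-cycles. Their arguments are classical, and
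we include them so that every theorem of \cite{hultman} is proved here. The
new proof occupies Sections \ref{se:exc} and \ref{se:inv}. In Section
\ref{se:examples} we record the resulting expected values, and show that they
can be derived without any representation theory.

\section{Characters of the symmetric group}\label{se:char}
The material in this section can be found in \cite{FH} and \cite{sagan}. For
$\lambda\vdash n$, let $\rho^\lambda$ be the corresponding irreducible
representation, $\chi^\lambda$ its character and $f^\lambda$ its dimension. The
$\chi^\lambda$ are real valued. They form an orthonormal basis of the real
class functions under
\[
\langle g,h\rangle=\frac1{n!}\sum_{\pi\in\Sn}g(\pi)h(\pi).
\]

The trivial character is $\chi^{(n)}$. The permutation representation $\C^n$
is the sum of the trivial representation and a representation $V$. The
characters of $V$ and $\Lambda^2V$ are $\chi^{(n-1,1)}$ and $\chi^{(n-2,1,1)}$
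\cite[Exercise 4.6]{FH}, the latter being read as $0$ when $n=2$.

Throughout, $p$ denotes the number of fixed points of a permutation and $q$ its
number of $2$-cycles.

\begin{lemma}\label{le:char}
We have $p=\chi^{(n)}+\chi^{(n-1,1)}$ and
$\binom p2-q=\chi^{(n-1,1)}+\chi^{(n-2,1,1)}$.
\begin{proof}
These are the traces on $\C^n=\C\oplus V$ and
$\Lambda^2\C^n\cong V\oplus\Lambda^2V$. In the second trace, the basis vector
$e_i\wedge e_j$ contributes $1$ if $i$ and $j$ are fixed, $-1$ if they are
swapped, and $0$ otherwise.
\end{proof}
\end{lemma}

Section \ref{se:cycle}, and no other, uses the Murnaghan--Nakayama rule
\cite[Section 4.10]{sagan}. If $\pi$ consists of a $k$-cycle and a permutation
$\sigma$ of the other $n-k$ points, the rule states that
\[
\chi^\lambda(\pi)=\sum_\nu(-1)^{\Ht(\lambda/\nu)}\chi^\nu(\sigma).
\]
Here $\nu\vdash n-k$ runs over the partitions for which $\lambda/\nu$ is a
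border strip, that is, a connected skew shape with no $2\times2$ square. The
height $\Ht$ is the number of rows of the strip minus one.

\section{From mean statistics to expected values}\label{se:recipe}
Let $\n_t(\pi)$ count the tuples in $\Gamma^t$ whose product is $\pi$. The next
statement combines Theorems 3.1 and 3.2 of \cite{hultman}.\footnote{Statement
numbers refer to the arXiv version of \cite{hultman}. We use the convention
$0^0=1$.} Part (b) goes back to Frobenius, and we prove it by the usual trace
argument; compare \cite{DS} and \cite[Theorem A.1.9]{LZ}.

\begin{theorem}\label{th:recipe}
Let $\Gamma\subseteq\Sn$ be nonempty, $\stat:\Sn\to\R$ and $t\ge0$.
\begin{enumerate}
\item[(a)] If $\stat$ or $\n_t$ is a class function, then
$\E_\Gamma(\stat,t)=n!\,|\Gamma|^{-t}\langle\av{\stat},\av{\n_t}\rangle$.
\item[(b)] If $\Gamma$ is a union of conjugacy classes, then $\n_t$ is a class
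function and
\[
\n_t=\frac1{n!}\sum_{\lambda\vdash n}f^\lambda\omega_\lambda^t\,\chi^\lambda,
\qquad\text{where }\ 
\omega_\lambda=\frac1{f^\lambda}\sum_{\gamma\in\Gamma}\chi^\lambda(\gamma).
\]
Hence, if $\av{\stat}=\sum_\lambda a_\lambda\chi^\lambda$, then
$\E_\Gamma(\stat,t)=\sum_\lambda a_\lambda f^\lambda(\omega_\lambda/|\Gamma|)^t$.
\end{enumerate}
\begin{proof}
(a) We have $|\Gamma|^t\,\E_\Gamma(\stat,t)=\sum_\pi\stat(\pi)\n_t(\pi)$. On
each conjugacy class one factor is constant, so both factors may be replaced by
their means.

(b) Conjugation permutes $\Gamma$. Therefore $\n_t$ is a class function, and
$M=\sum_{\gamma\in\Gamma}\rho^\lambda(\gamma)$ commutes with every
$\rho^\lambda(\pi)$. By Schur's lemma $M$ is a scalar, and its trace shows that
the scalar is $\omega_\lambda$. Expanding $M^t$ gives
\[
n!\,\langle\n_t,\chi^\lambda\rangle=\mathrm{trace}(M^t)=f^\lambda\omega_\lambda^t.
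\]
Orthonormality now yields the expansion of $\n_t$ and, with (a), the last
assertion.
\end{proof}
\end{theorem}

\section{Cycle counts}\label{se:cycle}
The class function $\cyc_k$ counts the points that lie in $k$-cycles. Its
expansion is due to Alon and Kozma \cite{AK}. The proof below is that of
\cite[Theorem 4.1]{hultman}, with a double count in place of symmetric
functions.

\begin{theorem}\label{th:cycle}
For $k\in[n]$,
\[
\cyc_k=\chi^{(n)}
+\sum_{i=1}^{\min(k,n-k)}(-1)^{k-i}\chi^{(n-k,i,1^{k-i})}
+\sum_{j=n-k+1}^{k-1}(-1)^{k-j}\chi^{(j,n-k+1,1^{k-j-1})}.
\]
\begin{proof}
To choose $\pi$ and a point $x$ in a $k$-cycle of $\pi$ is to choose the
sequence $x,\pi(x),\ldots,\pi^{k-1}(x)$, in $n!/(n-k)!$ ways, and a permutation
$\sigma$ of the other points. So $\langle\cyc_k,\chi^\lambda\rangle$ is the
average over $\sigma\in\mathfrak S_{n-k}$ of the right hand side of the
Murnaghan--Nakayama rule. Only the trivial character, $\nu=(n-k)$, survives
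this averaging. The coefficient of $\chi^\lambda$ is therefore
$(-1)^{\Ht(\lambda/(n-k))}$ if $\lambda/(n-k)$ is a border strip, and $0$ if
not.

Such a strip may lie in the first row, giving $\lambda=(n)$. It may avoid the
first row, in which case it is a hook $(i,1^{k-i})$ with $i\le n-k$. Or it may
meet the first two rows, which forces $\lambda_2=n-k+1$ and $\lambda_3\le1$.
These are the three groups of terms in the statement.
\end{proof}
\end{theorem}

\section{Excedances and weak excedances}\label{se:exc}
In this section and the next, $\pi$ is uniformly distributed on a fixed
conjugacy class, and mean statistics are evaluated on that class. For every
$\sigma\in\Sn$, the permutations $\sigma\pi\sigma^{-1}$ and $\pi$ have the same
distribution. In particular, {\em the probability that $\pi$ sends given points
to given points is unchanged when the points are relabelled.}

Let $\exc(\pi)$ and $\wexc(\pi)$ count the $i$ with $\pi(i)>i$ and with
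$\pi(i)\ge i$, respectively.

\begin{theorem}\label{th:exc}
We have
\[
\av{\exc}=\frac{n-1}2\chi^{(n)}-\frac12\chi^{(n-1,1)},\qquad
\av{\wexc}=\frac{n+1}2\chi^{(n)}+\frac12\chi^{(n-1,1)}.
\]
Moreover, $\E(\pi(1)-1)=\av{\exc}$.
\begin{proof}
By relabelling, $r=\Pr(\pi(i)=j)$ is the same for all $i\ne j$. Since $\pi$
moves $n-p$ points, $n(n-1)r=n-p$. Thus $\av{\exc}=\binom n2r=(n-p)/2$ and
$\av{\wexc}=\av{\exc}+p$, and Lemma \ref{le:char} gives the expansions.
Finally, $\E(\pi(1)-1)=\sum_{j=2}^n(j-1)r=\binom n2r$.
\end{proof}
\end{theorem}

\section{Descents, major index and inversions}\label{se:inv}
The statistic $\inv(\pi)$ counts the pairs $i<j$ with $\pi(i)>\pi(j)$. The
statistics $\des(\pi)$ and $\maj(\pi)$ are the number and the sum of the $i$
with $\pi(i)>\pi(i+1)$. For $i\ne j$, put
\[
P(i,j)=\Pr\bigl(\pi(i)>\pi(j)\bigr).
\]

\begin{lemma}\label{le:affine}
There is a number $d$, depending only on the conjugacy class, such that for all
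$i<j$
\[
P(i,j)=c+(j-i-1)\,d,\qquad\text{where }\ c=\frac12-\frac{\binom p2-q}{n(n-1)}.
\]
\begin{proof}
Let $j<n$, $i\ne j$ and $\tau=(j\;\,j+1)$. Since $\tau\pi\tau$ is distributed as
$\pi$, we have $P(\tau(i),\tau(j))=\Pr(\tau\pi(i)>\tau\pi(j))$. Applying $\tau$
preserves the order of two numbers unless they are $j$ and $j+1$. Hence
\begin{equation}\label{eq:key}
\begin{split}
P(\tau(i),j+1)-P(i,j)={}&\Pr\bigl(\pi(i)=j,\ \pi(j)=j+1\bigr)\\
&-\Pr\bigl(\pi(i)=j+1,\ \pi(j)=j\bigr).
\end{split}
\end{equation}

Take $i=j+1$. The left hand side is $2P(j,j+1)-1$. The two events on the right
say that the points $j$ and $j+1$ are swapped and that they are both fixed. By
relabelling, their probabilities are $q/\binom n2$ and $\binom p2/\binom n2$.
So $P(j,j+1)=c$.

Take $i<j$. The left hand side is $P(i,j+1)-P(i,j)$. Relabelling $i,j,j+1$ as
$1,2,3$ shows that the right hand side does not depend on $i$ or $j$. Call it
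$d$ (if $n=2$, put $d=0$). The lemma follows by induction on $j-i$.
\end{proof}
\end{lemma}

This suffices for Theorem 6.2 of \cite{hultman}.

\begin{theorem}\label{th:inv}
We have $\av{\maj}=\frac n2\,\av{\des}$ and
$\av{\inv}=\frac n6\,\av{\des}+\frac n3\,\av{\exc}$. In terms of irreducible
characters,
\[
\begin{split}
\av{\des}&=\frac{n-1}2\chi^{(n)}-\frac1n\chi^{(n-1,1)}-\frac1n\chi^{(n-2,1,1)},\\
\av{\maj}&=\frac{n(n-1)}4\chi^{(n)}-\frac12\chi^{(n-1,1)}-\frac12\chi^{(n-2,1,1)},\\
\av{\inv}&=\frac{n(n-1)}4\chi^{(n)}-\frac{n+1}6\chi^{(n-1,1)}-\frac16\chi^{(n-2,1,1)}.
\end{split}
\]
\begin{proof}
Lemma \ref{le:affine} gives $\av{\des}=(n-1)c$ and
$\av{\maj}=\binom n2c=\frac n2\av{\des}$. By Lemma \ref{le:char}, these are the
first two expansions.

Exactly $\pi(1)-1$ indices $j$ satisfy $\pi(1)>\pi(j)$. So, by Theorem
\ref{th:exc},
\begin{equation}\label{eq:row}
\av{\exc}=\sum_{j=2}^nP(1,j)=\av{\des}+\binom{n-1}2d.
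\end{equation}
The sum of $j-i-1$ over all $i<j$ counts the triples $i<k<j$, so it equals
$\binom n3=\frac n3\binom{n-1}2$. Therefore
\[
\av{\inv}=\binom n2c+\binom n3d
=\frac n2\,\av{\des}+\frac n3\bigl(\av{\exc}-\av{\des}\bigr)
=\frac n6\,\av{\des}+\frac n3\,\av{\exc}.
\]
Inserting the expansions of $\av{\des}$ and $\av{\exc}$ gives the third
expansion.
\end{proof}
\end{theorem}

The value of $d$ was not needed. For $n\ge3$ it can be read off from
\eqref{eq:row}:
\begin{equation}\label{eq:d}
d=\frac{(n-p)(1-p)-2q}{n(n-1)(n-2)}.
\end{equation}
With this value, Lemma \ref{le:affine} becomes the formula for a single pair
of positions in \cite[Lemma 6.1]{hultman}.

\section{Two examples}\label{se:examples}
The proofs are now complete, and we end with their consequences for random
products. Let $n\ge3$ and let $\Gamma$ be a nonempty union of conjugacy
classes. Denote by $\alpha$ and $\beta$ the averages over $\Gamma$ of
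\[
\frac{p-1}{n-1}\qquad\text{and}\qquad\frac{(p-1)(p-2)-2q}{(n-1)(n-2)}.
\]

\begin{example}\label{ex:formulae}
By Lemma \ref{le:char}, $\alpha$ and $\beta$ are the values of
$\omega_\lambda/|\Gamma|$ at $\lambda=(n-1,1)$ and $\lambda=(n-2,1,1)$. Theorems
\ref{th:recipe}, \ref{th:exc} and \ref{th:inv} therefore give
\[
\begin{split}
\E_\Gamma(\exc,t)&=n-\E_\Gamma(\wexc,t)=\frac{n-1}2\,(1-\alpha^t),\\
\E_\Gamma(\des,t)&=\frac2n\,\E_\Gamma(\maj,t)
=\frac{n-1}2\left(1-\frac2n\,\alpha^t-\frac{n-2}n\,\beta^t\right),\\
\E_\Gamma(\inv,t)&=\frac{n(n-1)}4-\frac{n^2-1}6\,\alpha^t
-\frac{(n-1)(n-2)}{12}\,\beta^t.
\end{split}
\]
For the transpositions, $\alpha=1-\frac2{n-1}$ and $\beta=1-\frac4{n-1}$, and
the last line is \cite[Theorem 5.1(a)]{sjostrand}.
\end{example}

The same formulae can be reached from Lemma \ref{le:affine} without
characters. The two eigenfunctions used below are those which Sj\"ostrand
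found for the transpositions.

\begin{example}
Let $\gamma$ be uniform on $\Gamma$, and let $\pi_t$ be a product of $t$
independent copies of $\gamma$. For a function $g$ on pairs of distinct points,
put $Kg(i,j)=\E\,g(\gamma(i),\gamma(j))$, so that
$K^tg(i,j)=\E\,g(\pi_t(i),\pi_t(j))$. Define
\[
u(i,j)=\frac{2(j-i)}n,\qquad v(i,j)=\sgn(j-i)-u(i,j).
\]
On a single class, the mean of $\pi(i)$ is $(\frac pn-r)\,i$ plus a constant,
with $r$ as in Section \ref{se:exc}. Since $\frac pn-r=\frac{p-1}{n-1}$, we get
$Ku=\alpha u$. The averages over $\Gamma$ of $c$ and of the number $d$ in
\eqref{eq:d} are $\frac12-\frac\alpha n-\frac{(n-2)\beta}{2n}$ and
$\frac{\beta-\alpha}n$. So Lemma \ref{le:affine} says that
$K(u+v)=\alpha u+\beta v$ for $i<j$, and by antisymmetry for all $i\ne j$. Hence
$Kv=\beta v$ and $K^t(u+v)=\alpha^tu+\beta^tv$. That is, for $i<j$,
\[
\Pr\bigl(\pi_t(i)>\pi_t(j)\bigr)
=\frac12-\frac{j-i}n\,\alpha^t+\left(\frac{j-i}n-\frac12\right)\beta^t.
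\]
Summing over the relevant pairs gives the formulae for $\des$, $\maj$ and $\inv$
in Example \ref{ex:formulae}. The law of $\pi_t$ is invariant under
conjugation, so by \eqref{eq:row} the pairs with $i=1$ give the formula for
$\exc$. The one for $\wexc$ follows from $\av{\exc}+\av{\wexc}=n$.
\end{example}

\end{document}
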